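\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ell}{\operatorname{Ell}}

\title[Self-similarity of little string free energies]{The self-similarity of little string free energies in the Nekrasov--Shatashvili limit}
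\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the partition function of the $(N,M)$ little string, a generating series of equivariant elliptic genera of moduli spaces of framed sheaves on the plane. We prove the conjecture of Hohenegger, Iqbal and Rey that, at the symmetric point and in the Nekrasov--Shatashvili limit, its free energy is $NM$ times that of the $(1,1)$ string. The proof rests on a covering theorem valid for all quivers. We deduce that compact M-string free energies are explicit sums of non-compact ones, and that the sum of the latter over a fixed total charge is a Hecke transform.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Generating series of equivariant integrals over moduli spaces of framed sheaves on $\mathbb{P}^2$ are known as instanton partition functions \cite{Nek,NY}. They are explicit sums over tuples of Young diagrams. Geometric information is usually carried by their logarithms, the free energies, for which no comparable formula is available.

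We study the elliptic partition function $Z_{N,M}$ of a cyclic quiver with $N$ vertices and sheaves of rank $M$. It was introduced in \cite{HIKLV,HKLV,HI} to count bound states of M-strings. Up to an elementary factor, it is the refined topological string partition function of a Calabi--Yau threefold $X_{N,M}$ whose toric web is drawn on a torus and has $NM$ hexagons. For the geometry of these threefolds see \cite{KL,Bryan}. The series $Z_{1,1}$ consists of the elliptic genera of the Hilbert schemes of points in $\CC^2$, and it is given by a product formula \cite{DMVV,Wae}.

The series $Z_{N,M}$ depends on counting variables $Q_1,\dots,Q_N$, framing parameters $a_1,\dots,a_M$, a modular parameter $\tau$, a mass $m$, and the weights $\ep_1,\ep_2$ of the torus acting on the plane. Its Nekrasov--Shatashvili free energy \cite{NS} is
$$\W_{N,M}(Q_1,\dots,Q_N;a_1,\dots,a_M;\tau)=\lim_{\ep_2\to0}\ep_2\log Z_{N,M}\,.$$
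Hohenegger, Iqbal and Rey computed many coefficients of these series. Their computations raise three problems.
\begin{enumerate}[A)]
\item\label{A} Show that $\W_{N,M}$ is proportional to $\W_{1,1}$ at the point where all hexagons of the web are equal \cite{HIR3}.
\item\label{B} Express the coefficients of $\W_{N,M}$ through the free energies of linear quivers, that is, of non-compact M-strings \cite{HIR2}.
\item\label{C} Explain why the sum of the non-compact free energies of a given total charge is modular in genus zero, although the summands are not \cite{HIR1}.
\end{enumerate}
The property in \ref{A} is called self-similarity. To our knowledge, all three statements have so far rested on low-order expansions. We prove them to all orders.

\begin{thm*}[conjectured in \cite{HIR3}]
For all $N,M\ge1$,
$$\W_{N,M}(Q,\dots,Q;\sigma,2\sigma,\dots,M\sigma;M\sigma)=NM\cdot\W_{1,1}(Q;\sigma)\,.$$
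\end{thm*}

This is Theorem \ref{thm:main}. Problems \ref{B} and \ref{C} are solved in Theorem \ref{thm:wrap} and Corollary \ref{cor:hecke}. The dependence on $N$ is a case of Theorem \ref{thm:cover}, which says that for any quiver the free energy is multiplied by $d$ on passing to a covering of degree $d$.

None of these identities holds before the limit is taken. The condition $\ep_2=0$ defines a coordinate subtorus, and two simplifications occur on it. First, averaging over Young diagrams becomes a ring homomorphism. Hence the free energy is controlled by a system of equations with a unique formal solution. Second, the only term in this system that distinguishes a loop from an arrow between different vertices is divisible by $1-e^{\ep_2}$, so it disappears. The solution for a quiver therefore pulls back to each of its coverings. A product formula for theta functions plays the same role in the rank $M$.

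The equations in question are the Bethe equations obtained by saddle point arguments in \cite{Pog,FMPR,NPS}. We derive them from a recurrence, so that no analytic assumption is needed. The use of a symmetric solution is reminiscent of the orbifold equivalence of large $N$ gauge theories \cite{BJ}. The relation between equally spaced framing parameters and isogenies is familiar from the massive vacua of \cite{DW}.

Sections \ref{s:theta} and \ref{s:Z} fix the notation and state the main result. In Section \ref{s:limit} we prove that the limit exists and derive the Bethe equations. Section \ref{s:cover} treats coverings and isogenies and proves Theorem \ref{thm:main}. Section \ref{s:M} is devoted to problems \ref{B} and \ref{C}. The elementary factor mentioned above is discussed in Appendix \ref{s:app}.

\section{Theta functions}\label{s:theta}
\subsection{Characters}
Let $\operatorname{Re}\tau<0$, and put $p=e^\tau$ and $\Lambda_\tau=2\pi i\ZZ+\tau\ZZ$. The function
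$$\theta_\tau(z)=(e^{z/2}-e^{-z/2})\prod_{n\ge1}(1-p^ne^z)(1-p^ne^{-z})$$
is entire and odd. Its zeros are simple and form the lattice $\Lambda_\tau$. It satisfies
\begin{equation}\label{e:period}
\theta_\tau(z+\tau)=-e^{-\tau/2-z}\,\theta_\tau(z)\,.
\end{equation}

\begin{df}
A character is a finite sum $A=\sum_j n_je^{z_j}$, where the $n_j$ are non-zero integers and the $z_j$ are distinct linear forms in the parameters. We call the $z_j$ the weights of $A$. We put
$$A^*=\sum_jn_je^{-z_j}\,,\qquad \rk A=\sum_jn_j\,,\qquad c_1(A)=\sum_jn_jz_j\,.$$
If no weight is the zero form, we put $\Theta_\tau[A]=\prod_j\theta_\tau(z_j)^{n_j}$.
\end{df}
\noindent We have $\Theta_\tau[A+A']=\Theta_\tau[A]\,\Theta_\tau[A']$ and $c_1(AA')=c_1(A)\rk A'+c_1(A')\rk A$. The subscript $\tau$ is omitted when it is fixed.

\subsection{Isogenies}
\begin{lemma}\label{lem:norm}
Let $W=\sum_{c=1}^Me^{c\sigma}$ and $b\in\ZZ$. There is a constant $\gamma_b$ with the following property. Let $A$ and $A'$ be characters of rank zero whose weights are non-zero and do not involve $\sigma$. Then
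$$\Theta_{M\sigma}\big[e^{-b\sigma}WA+e^{b\sigma}W^*A'\big]=e^{\gamma_b(c_1(A)-c_1(A'))}\,\Theta_\sigma[A+A']\,.$$
\end{lemma}
\begin{proof}
Write $\theta_\tau(z)=-e^{-z/2}\prod_{n\ge0}(1-p^ne^z)(1-p^{n+1}e^{-z})$. Sorting $n$ by its residue modulo $M$ gives
$$\prod_{j=0}^{M-1}\theta_{M\sigma}(z+j\sigma)=C\,e^{-(M-1)z/2}\,\theta_\sigma(z)$$
with $C\neq0$ independent of $z$. Replace $z$ by $z+(1-b)\sigma$ and apply \eqref{e:period} to $\theta_\sigma$. We obtain constants $C_b\ne0$ and $\gamma_b$ such that
$$\prod_{c=1}^M\theta_{M\sigma}(z+(c-b)\sigma)=C_b\,e^{\gamma_bz}\,\theta_\sigma(z)\,.$$
Since $\theta$ is odd, this implies
$$\prod_{c=1}^M\theta_{M\sigma}(z-(c-b)\sigma)=(-1)^{M-1}C_b\,e^{-\gamma_bz}\,\theta_\sigma(z)\,.$$
Apply the former identity to the weights of $A$ and the latter to the weights of $A'$. The constant factors cancel because both ranks are zero.
\end{proof}

\section{Partition functions}\label{s:Z}
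\subsection{Framed quivers}
We write $q_1=e^{\ep_1}$ and $q_2=e^{\ep_2}$.
\begin{df}
A framed quiver $\Gamma$ is a finite directed graph with a mass $m_e$ for each arrow $e$ and parameters $a_{i,1},\dots,a_{i,M_i}$ for each vertex $i$. Loops and multiple arrows are allowed. We put $W_i=\sum_be^{a_{i,b}}$.
\end{df}
Let $\lambda=(\lambda^{i,b})$ be a collection of partitions, one for each parameter $a_{i,b}$. A box in row $r$ and column $s$ is denoted by $(r,s)$. Define
\begin{align*}
V_i&=\sum_be^{a_{i,b}}\sum_{(r,s)\in\lambda^{i,b}}q_1^{s-1}q_2^{r-1}\,,\\
\cN_{ij}&=V_i^*W_j+q_1q_2W_i^*V_j-(1-q_1)(1-q_2)V_i^*V_j\,.
\end{align*}
The tuple $(\lambda^{i,b})_b$ labels an isolated torus fixed point of the moduli space of framed sheaves of rank $M_i$. The character $\cN_{ii}$ is the tangent space at this point \cite[Section 2]{NY}, so none of its weights is zero. The character $\cN_{ij}$ is the fibre of the corresponding Ext bundle.

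\begin{df}
The partition function of $\Gamma$ is
$$Z_\Gamma=\sum_\lambda w(\lambda)\prod_iQ_i^{\rk V_i}\,,\qquad
w(\lambda)=\Theta\Big[\sum_{e:i\to j}e^{m_e}\cN_{ij}-\sum_i\cN_{ii}\Big]\,.$$
Its free energy is $\W_\Gamma=\lim_{\ep_2\to0}\ep_2\log Z_\Gamma$. The limit is taken in each coefficient of the formal power series in the $Q_i$.
\end{df}
The existence of the limit is part of Proposition \ref{pro:bethe}. Throughout, we assume that for all integers $l$
\begin{equation}\label{e:generic}
\begin{aligned}
a_{i,c}-a_{i,b}+l\ep_1&\notin\Lambda_\tau&&\text{unless $b=c$ and $l=0$}\,,\\
m_e+a_{j,c}-a_{i,b}+l\ep_1&\notin\Lambda_\tau&&\text{for every arrow $e:i\to j$}\,.
\end{aligned}
\end{equation}

\subsection{Little strings}
Let $C_{N,M}$ be the framed quiver with vertex set $\ZZ/N$ and arrows $i\to i+1$. All its masses are equal to $m$, and every vertex carries the same parameters $a_1,\dots,a_M$. We write $Z_{N,M}$ and $\W_{N,M}$ for its partition function and free energy. They depend only on the differences of the $a_b$, so we omit $a_1$ when $M=1$.

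The widths of the hexagons of $X_{N,M}$ in one direction are given by the $\log Q_i$. In the other direction they are given by $t_b=a_{b+1}-a_b$, where $a_{M+1}=a_1+\tau$.
\begin{df}
The symmetric point is given by $Q_i=Q$, $a_b=b\sigma$ and $\tau=M\sigma$, where $\operatorname{Re}\sigma<0$.
\end{df}
\noindent At this point all $t_b$ are equal to $\sigma$. Condition \eqref{e:generic} holds there for very general $m$ and $\ep_1$.

The only result that we use without proof is the following formula for $Z_{1,1}$. It is needed for the closed formulas, but not for self-similarity. Put
$$\Ell(\tau,m,\ep_1,\ep_2)=\frac{\theta_\tau(m+\ep_1)\,\theta_\tau(m+\ep_2)}{\theta_\tau(\ep_1)\,\theta_\tau(\ep_2)}\,.$$
\begin{thm}[equivariant DMVV formula, \cite{Wae}]\label{thm:dmvv}
We have
$$\log Z_{1,1}=\sum_{K\ge1}\frac{Q^K}{K}\sum_{hd=K}\ \sum_{j=0}^{d-1}\Ell\Big(\frac{h\tau+2\pi ij}{d},hm,h\ep_1,h\ep_2\Big)\,.$$
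\end{thm}
\noindent We also need the limit of $\ep_2\Ell$ and its Hecke transforms:
\begin{align*}
\varphi(\tau,m,\ep_1)&=\frac{\theta_\tau(m)\,\theta_\tau(m+\ep_1)}{\theta'_\tau(0)\,\theta_\tau(\ep_1)}\,,\\
(T_K\varphi)(\tau,m,\ep_1)&=\frac1K\sum_{hd=K}\frac1h\sum_{j=0}^{d-1}\varphi\Big(\frac{h\tau+2\pi ij}{d},hm,h\ep_1\Big)\,.
\end{align*}

\subsection{The main result}
\begin{thm}\label{thm:main}
Let $N,M\ge1$. At the symmetric point we have
$$\W_{N,M}=NM\cdot\W_{1,1}(Q;\sigma)=NM\sum_{K\ge1}Q^K\,(T_K\varphi)(\sigma,m,\ep_1)\,.$$
\end{thm}
\noindent The proof occupies Sections \ref{s:limit} and \ref{s:cover}.

\begin{rem}\label{rem:plog}
In the physics literature the free energy is often defined by the plethystic logarithm
$$\Sigma=\sum_{d\ge1}\frac{\mu(d)}d\,\psi_d(\log Z)\,.$$
Here $\mu$ is the M\"obius function, and $\psi_d$ replaces $Q_i$ by $Q_i^d$ and multiplies all other parameters by $d$. We have $\lim\ep_2\Sigma=\sum_d\mu(d)d^{-2}\psi_d\W$. The operation $\psi_d$ preserves the symmetric point, so the first equality of Theorem \ref{thm:main} is equivalent to its plethystic version.

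The mass used there is $m+(\ep_1+\ep_2)/2$, up to sign conventions. This does not affect the limit, because the coefficients of $\ep_2\log Z$ are jointly holomorphic in $m$ and $\ep_2$ near $\ep_2=0$.
\end{rem}

\begin{rem}
The limit cannot be omitted. For $N\ge2$ and $Q_i=Q$, the coefficient of $Q$ in $\log Z_{N,1}$ is
$$N\,\frac{\theta(m)\,\theta(m+\ep_1+\ep_2)}{\theta(\ep_1)\,\theta(\ep_2)}\,.$$
This vanishes at $m=0$, whereas $N\cdot\Ell$ takes the value $N$ there.
\end{rem}

\section{The limit $\ep_2\to0$}\label{s:limit}
Fix a framed quiver $\Gamma$ and an integer $L\ge1$. Partitions with a row longer than $L$ do not contribute to $Z_\Gamma$ in degrees at most $L$, so we discard them in this section. Let $\alpha$ run over the triples $(i,b,k)$ with $1\le k\le L$. A collection $\lambda$ is then the same as a vector $n=(n_\alpha)$ of non-negative integers, where $n_{i,b,k}$ counts the rows of length $k$ in $\lambda^{i,b}$. We write $w(n)$ for $w(\lambda)$, and $1_\alpha$ for the coordinate vectors.

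\subsection{Adding a row}
Introduce variables $\xi=(\xi_\alpha)$. Put $x_{i,b,0}=0$ and
$$x_{i,b,l}=\exp\Big(\sum_{k=l}^L\xi_{i,b,k}\Big)\qquad\text{for }1\le l\le L+1\,.$$
For $\alpha=(i,b,k)$ define the characters
\begin{align*}
y_{i,b}&=\sum_{l=1}^{L+1}q_1^{l-1}(x_{i,b,l}-x_{i,b,l-1})\,,& Y_i&=\sum_be^{a_{i,b}}y_{i,b}\,,\\
r_\alpha&=\sum_{l=1}^kq_1^{l-1}x_{i,b,l}\,,& R_\alpha&=e^{a_{i,b}}r_\alpha\,.
\end{align*}
Note that $\rk y_{i,b}=1$ and $\rk r_\alpha=k$. Finally, put
\begin{equation}\label{e:E}
\begin{aligned}
E_\alpha={}&\sum_{e:i\to j}e^{m_e}R_\alpha^*Y_j+q_1q_2\sum_{e:j\to i}e^{m_e}Y_j^*R_\alpha-R_\alpha^*Y_i-q_1q_2Y_i^*R_\alpha\\
&+(1-q_1)(1-q_2)\,R_\alpha^*R_\alpha\Big(1-\sum_{e:i\to i}e^{m_e}\Big)\,.
\end{aligned}
\end{equation}
A loop at $i$ occurs in each of the three sums.

\begin{lemma}\label{lem:pole}
We have $E_\alpha=-e^{\xi_\alpha+\ep_2}+E'_\alpha$, where no weight of $E'_\alpha$ takes a value in $\Lambda_\tau$ at $\xi=0$, $\ep_2=0$. Consequently, the function
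$$B_\alpha(\xi,\ep_2)=(\xi_\alpha+\ep_2)\,\Theta[E_\alpha]$$
is holomorphic near the origin.
\end{lemma}
\begin{proof}
By \eqref{e:generic}, it suffices to compute the part of $E_\alpha$ which involves none of the parameters $m_e$, $a_{j,c}$, $\ep_1$. Drop the indices $i$ and $b$. This part is the coefficient of $q_1^0$ in
$$-r^*y-q_1q_2\,y^*r+(1-q_1)(1-q_2)\,r^*r\,.$$
Let $S=k-\sum_{l=1}^{k-1}x_l/x_{l+1}$. The coefficients of $q_1^0$ in the three products are as follows:
\begin{align*}
r^*y:&\quad\sum_{l=1}^kx_l^{-1}(x_l-x_{l-1})=S\,,\\
q_1y^*r:&\quad\sum_{l=1}^kx_l\,(x_{l+1}^{-1}-x_l^{-1})=x_k/x_{k+1}-S\,,\\
(1-q_1)r^*r:&\quad k-\sum_{l=1}^{k-1}x_l/x_{l+1}=S\,.
\end{align*}
Since $x_k/x_{k+1}=e^{\xi_\alpha}$, the total is
$$-S-q_2(e^{\xi_\alpha}-S)+(1-q_2)S=-q_2e^{\xi_\alpha}\,.$$
The last assertion follows because $z/\theta(z)$ is holomorphic at $0$.
\end{proof}

\begin{pro}\label{pro:rec}
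For all $n$ and $\alpha$ we have
$$\ep_2(n_\alpha+1)\,w(n+1_\alpha)=B_\alpha(\ep_2n,\ep_2)\,w(n)\,.$$
\end{pro}
\begin{proof}
Substitute $\xi=\ep_2n$. For $l\ge1$ we get $x_{i,b,l}=q_2^{h}$, where $h$ is the height of the $l$-th column of $\lambda^{i,b}$. Summing the boxes column by column gives
$$(1-q_2)V_i=\sum_be^{a_{i,b}}\sum_{l=1}^Lq_1^{l-1}(1-x_{i,b,l})\,,$$
and hence $Y_i=W_i-(1-q_1)(1-q_2)V_i$.

Let $\alpha=(i,b,k)$. Inserting a row of length $k$ into $\lambda^{i,b}$ adds one box to each of the first $k$ columns. Thus $V_i$ increases by $R_\alpha$. For $j\ne i$, it follows that $\cN_{ij}$ increases by $R_\alpha^*Y_j$ and $\cN_{ji}$ by $q_1q_2Y_j^*R_\alpha$. The character $\cN_{ii}$ increases by
$$R_\alpha^*Y_i+q_1q_2Y_i^*R_\alpha-(1-q_1)(1-q_2)R_\alpha^*R_\alpha\,.$$
Comparing with \eqref{e:E}, we obtain $w(n+1_\alpha)=\Theta[E_\alpha]\,w(n)$.
\end{proof}

The second line of \eqref{e:E} vanishes at $\ep_2=0$. By Lemma \ref{lem:pole}, no weight of $E_\alpha$ becomes the zero form under this substitution. We record the outcome.
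\begin{cor}\label{cor:B}
We have $B_\alpha(\xi,0)=\xi_\alpha\,\Theta[E^0_\alpha]$, where
$$E^0_\alpha=\sum_{e:i\to j}e^{m_e}R_\alpha^*Y_j+q_1\sum_{e:j\to i}e^{m_e}Y_j^*R_\alpha-R_\alpha^*Y_i-q_1Y_i^*R_\alpha\,.$$
\end{cor}

\subsection{The Bethe equations}
Introduce one counting variable $z_\alpha$ for each $\alpha$, and let
$$\widehat Z=\sum_nw(n)\,z^n\in\CC((\ep_2))[[z]]\,.$$
For $f\in\CC[[\xi,\ep_2]]$ define the average
$$\langle f\rangle=\widehat Z^{-1}\sum_nf(\ep_2n,\ep_2)\,w(n)\,z^n\,,$$
and put $X_\alpha=\langle\xi_\alpha\rangle=z_\alpha\partial_{z_\alpha}(\ep_2\log\widehat Z)$. We call a series regular if its coefficients lie in $\CC[[\ep_2]]$.

\begin{pro}\label{pro:mult}
Every average $\langle f\rangle$ is regular. Moreover, the map $f\mapsto\langle f\rangle|_{\ep_2=0}$ is the ring homomorphism $f\mapsto f(X|_{\ep_2=0},0)$.
\end{pro}
\begin{proof}
We use two identities. Applying the Leibniz rule to the product $\widehat Z\langle f\rangle$ gives
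\begin{equation}\label{e:leibniz}
\langle\xi_\alpha f\rangle=X_\alpha\langle f\rangle+\ep_2\,z_\alpha\partial_{z_\alpha}\langle f\rangle\,.
\end{equation}
Multiplying the recurrence of Proposition \ref{pro:rec} by $z^{n+1_\alpha}$ and summing over $n$ gives
\begin{equation}\label{e:X}
X_\alpha=z_\alpha\langle B_\alpha\rangle\,.
\end{equation}

Let $\mm$ be the ideal generated by the $z_\alpha$. Suppose that all $X_\alpha$ are regular modulo $\mm^K$. This holds for $K=1$, since $X_\alpha\in\mm$. We work modulo $\mm^K$, which is possible because $z_\alpha\partial_{z_\alpha}$ preserves this ideal.

Let $f$ be a monomial in $\xi$ and $\ep_2$. By \eqref{e:leibniz} and induction on the degree of $f$, the average $\langle f\rangle$ is regular and congruent to $f(X,0)$ modulo $\ep_2$. The same then holds for every power series $f$. Indeed, each coefficient of $\langle f\rangle$ is a fixed finite $\CC((\ep_2))$-linear combination of the values $f(\ep_2n,\ep_2)$, so terms of $f$ of sufficiently high degree contribute only multiples of $\ep_2$. They also contribute nothing to $f(X,0)$ modulo $\mm^K$.

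In particular, $\langle B_\alpha\rangle$ is regular modulo $\mm^K$. By \eqref{e:X}, the series $X_\alpha$ is regular modulo $\mm^{K+1}$. Both assertions follow by induction on $K$.
\end{proof}

\begin{pro}\label{pro:bethe}
The limit $\W_\Gamma$ exists and has no constant term. The system
\begin{equation}\label{e:bethe}
\xi_{i,b,k}=Q_i^k\,B_{i,b,k}(\xi,0)
\end{equation}
has a unique solution $\xi(Q)$ in formal power series without constant terms. In degrees at most $L$ we have
\begin{equation}\label{e:dW}
Q_i\,\partial_{Q_i}\W_\Gamma=\sum_{b,k}k\,\xi_{i,b,k}(Q)\,.
\end{equation}
\end{pro}
\begin{proof}
The terms of degree $K$ on the right side of \eqref{e:bethe} involve only terms of $\xi(Q)$ of degree less than $K$. Hence there is exactly one solution.

The series $\ep_2\log\widehat Z$ has no constant term, and its derivatives $X_\alpha$ are regular. So it is regular. After the substitution $z_{i,b,k}=Q_i^k$ it agrees with $\ep_2\log Z_\Gamma$ in degrees at most $L$. Since $L$ is arbitrary, the limit exists.

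By \eqref{e:X} and Proposition \ref{pro:mult}, the same substitution turns $X|_{\ep_2=0}$ into a solution of \eqref{e:bethe}. Formula \eqref{e:dW} now follows from the chain rule.
\end{proof}

\section{Coverings and isogenies}\label{s:cover}
\subsection{Coverings}
\begin{df}
A covering $\pi:\widetilde\Gamma\to\Gamma$ of framed quivers is a map of directed graphs such that, for every vertex $j$ of $\widetilde\Gamma$:
\begin{enumerate}
\item the arrows leaving $j$ map bijectively onto the arrows leaving $\pi(j)$;
\item the arrows entering $j$ map bijectively onto the arrows entering $\pi(j)$;
\item $M_j=M_{\pi(j)}$ and $a_{j,b}=a_{\pi(j),b}$, and the masses of these arrows are preserved.
\end{enumerate}
It has degree $d$ if every vertex of $\Gamma$ has $d$ preimages. We denote by $\pi_*$ the substitution $Q_j\mapsto Q_{\pi(j)}$.
\end{df}

\begin{thm}\label{thm:cover}
Let $\pi:\widetilde\Gamma\to\Gamma$ be a covering, and let $j$ be a vertex lying over $i$. Then
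$$\pi_*\big(Q_j\,\partial_{Q_j}\W_{\widetilde\Gamma}\big)=Q_i\,\partial_{Q_i}\W_\Gamma\,.$$
If $\pi$ has degree $d$, then $\pi_*\W_{\widetilde\Gamma}=d\cdot\W_\Gamma$.
\end{thm}
\begin{proof}
Fix $L$, and make the substitution $\xi_{j,b,k}=\xi_{\pi(j),b,k}$ for all vertices $j$. It turns $Y_j$ into $Y_{\pi(j)}$ and $R_{j,b,k}$ into $R_{\pi(j),b,k}$. The definition of a covering matches the summands in Corollary \ref{cor:B}. Therefore $B_{j,b,k}(\xi,0)$ turns into $B_{\pi(j),b,k}(\xi,0)$.

Let $\xi(Q)$ solve \eqref{e:bethe} for $\Gamma$, and let $\tilde\xi(Q)$ solve it for $\widetilde\Gamma$. Then $\xi_{\pi(j),b,k}(Q)$ and $\pi_*\tilde\xi_{j,b,k}(Q)$ both solve the system obtained by applying $\pi_*$ to the equations of $\widetilde\Gamma$. The solution of that system is unique, by the argument in Proposition \ref{pro:bethe}. Hence the two agree, and \eqref{e:dW} gives the first claim in degrees at most $L$. As $L$ is arbitrary, it holds in all degrees.

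Summing over the preimages of $i$, we get
$$Q_i\,\partial_{Q_i}\big(\pi_*\W_{\widetilde\Gamma}\big)=d\cdot Q_i\,\partial_{Q_i}\W_\Gamma\,.$$
This holds for every $i$, and neither free energy has a constant term.
\end{proof}

\begin{rem}
The last sum in \eqref{e:E} shows why the limit is needed. A loop of $\Gamma$ contributes to it, but the preimages of this loop need not be loops.
\end{rem}

\subsection{Isogenies}
\begin{pro}\label{pro:isog}
For every $M\ge1$ we have
$$\W_{1,M}(Q;\sigma,2\sigma,\dots,M\sigma;M\sigma)=M\cdot\W_{1,1}(Q;\sigma)\,.$$
\end{pro}
\begin{proof}
Both quivers have a single vertex, which we omit from the notation. Fix $L$. For $C_{1,1}$, with $a_1=0$, the variables are $\xi_1,\dots,\xi_L$. Write $y$ and $r_k$ for the corresponding characters. Corollary \ref{cor:B} gives $E^0_k=A+A'$, where
$$A=(e^m-1)\,r_k^*y\,,\qquad A'=(e^m-1)\,q_1y^*r_k\,.$$
These characters have rank zero. Since $\rk y=1$ and $\rk r_k=k$, we have $c_1(A)=c_1(A')=km$.

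For $C_{1,M}$, substitute $a_b=b\sigma$ and $\xi_{b,k}=\xi_k$ for all $b$. Then $Y=Wy$ with $W=\sum_{c=1}^Me^{c\sigma}$, and $R_{b,k}=e^{b\sigma}r_k$. Hence
$$E^0_{b,k}=e^{-b\sigma}WA+e^{b\sigma}W^*A'\,.$$

The zero form is a weight of $A$ and of $A'$, although it cancels in their sum. We therefore introduce a new variable $\delta$ and apply Lemma \ref{lem:norm} to $e^\delta A$ and $e^\delta A'$. These still have rank zero and $c_1=km$, so
$$\Theta_{M\sigma}\big[e^\delta E^0_{b,k}\big]=\Theta_\sigma\big[e^\delta E^0_k\big]\,.$$
By Lemma \ref{lem:pole}, both sides are holomorphic at $\delta=0$ when $\xi$ is small and $\xi_k\ne0$. Set $\delta=0$ and multiply by $\xi_k$. We conclude that the substitution turns $B_{b,k}(\xi,0)$, taken with $\tau=M\sigma$, into $B_k(\xi,0)$, taken with $\tau=\sigma$.

By uniqueness, the solutions of \eqref{e:bethe} for the two quivers satisfy $\xi_{b,k}(Q)=\xi_k(Q)$ for all $b$. By \eqref{e:dW}, the series $Q\partial_Q\W_{1,M}$ and $M\cdot Q\partial_Q\W_{1,1}$ agree in degrees at most $L$. This proves the claim, because $L$ is arbitrary and there are no constant terms.
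\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $C_{N,M}\to C_{1,M}$ is a covering of degree $N$. By Theorem \ref{thm:cover}, setting $Q_i=Q$ gives
$$\W_{N,M}=N\cdot\W_{1,M}$$
for all values of $a_b$ and $\tau$ satisfying \eqref{e:generic}. At the symmetric point, Proposition \ref{pro:isog} yields the first equality of the theorem.

For the second equality, multiply the formula of Theorem \ref{thm:dmvv} by $\ep_2$ and use
\[\lim_{\ep_2\to0}\ep_2\Ell(\tau,hm,h\ep_1,h\ep_2)=h^{-1}\varphi(\tau,hm,h\ep_1)\,.\qedhere\]
\end{proof}

\section{Non-compact M-strings}\label{s:M}
Setting one of the variables $Q_i$ to zero cuts the cycle and leaves a linear quiver. In this section $M$, the $a_b$ and $\tau$ are fixed, and they need not be symmetric.

\begin{df}
Let $\kk=(k_1,\dots,k_\ell)$ be a sequence of positive integers, with sum $|\kk|$. The non-compact free energy $F_\kk$ is the coefficient of $Q_1^{k_1}\cdots Q_\ell^{k_\ell}$ in $\W_{\ell+1,M}$.
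\end{df}

\begin{lemma}\label{lem:arc}
Consider a non-constant monomial in $Q_1,\dots,Q_N$ in which some variable does not occur. If it has the form $Q_j^{k_1}\cdots Q_{j+\ell-1}^{k_\ell}$ with all $k_s>0$, then its coefficient in $\W_{N,M}$ is $F_\kk$. Otherwise its coefficient is zero.
\end{lemma}
\begin{proof}
Set the missing variables to zero. Then only empty partitions occur at the corresponding vertices, and the other vertices form disjoint arcs. The character $\cN_{ij}$ depends only on the partitions at $i$ and $j$, and all vertices have the same framing. Hence $Z_{N,M}$ becomes a product over the arcs. An arc with $\ell$ vertices contributes $Z_{\ell+1,M}|_{Q_{\ell+1}=0}$, with the variables renamed. Taking the logarithm proves both claims.
\end{proof}

The next theorem extends the lemma to all monomials: one simply winds the sequences $\kk$ around the cycle.

\begin{thm}\label{thm:wrap}
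For all $N,M\ge1$ we have
$$\W_{N,M}=\sum_\kk F_\kk\sum_{j\in\ZZ/N}Q_j^{k_1}Q_{j+1}^{k_2}\cdots Q_{j+\ell-1}^{k_\ell}\,,$$
where $\kk$ runs over all non-empty finite sequences of positive integers and the indices are read modulo $N$.
\end{thm}
\begin{proof}
Fix a degree $K$, and choose $d$ with $dN>K$. Every monomial of degree $K$ in $dN$ variables misses one of them. By Lemma \ref{lem:arc}, the part of $\W_{dN,M}$ of degree $K$ is
$$\sum_{|\kk|=K}F_\kk\sum_{j\in\ZZ/dN}Q_j^{k_1}\cdots Q_{j+\ell-1}^{k_\ell}\,.$$
Apply Theorem \ref{thm:cover} to the covering $C_{dN,M}\to C_{N,M}$, which has degree $d$. Each residue modulo $N$ is taken by $d$ values of $j$, so division by $d$ gives the formula.
\end{proof}

\begin{ex}
The coefficient of $Q_1Q_2$ in $\W_{2,M}$ is $2F_{(1,1)}$. The coefficient of $Q_1^2Q_2$ is $F_{(2,1)}+F_{(1,2)}+F_{(1,1,1)}$.
\end{ex}

\begin{cor}\label{cor:hecke}
Let $a_b=b\sigma$ and $\tau=M\sigma$. For every $K\ge1$,
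$$\sum_{|\kk|=K}F_\kk=M\cdot(T_K\varphi)(\sigma,m,\ep_1)\,.$$
In particular, the genus zero limit $\lim_{\ep_1\to0}\ep_1\sum_{|\kk|=K}F_\kk$ is a weak Jacobi form of weight $-2$ and index $K$ in the variables $(\sigma/2\pi i,\,m/2\pi i)$.
\end{cor}
\begin{proof}
For the first claim, compare the coefficients of $Q^K$ in Theorems \ref{thm:wrap} and \ref{thm:main} with $N=1$.

The function $\phi(\sigma,m)=\theta_\sigma(m)^2/\theta_\sigma'(0)^2$ is the standard weak Jacobi form of weight $-2$ and index $1$. We have
$$\lim_{\ep_1\to0}\ep_1\,T_K\varphi=K^{-3}\sum_{hd=K}d^2\sum_{j=0}^{d-1}\phi\Big(\frac{h\sigma+2\pi ij}{d},hm\Big)\,.$$
The right side is the image of $\phi$ under the index-raising Hecke operator of \cite[\S4]{EZ}, which preserves the weight and multiplies the index by $K$.
\end{proof}

\noindent The versions of Theorem \ref{thm:wrap} and Corollary \ref{cor:hecke} for plethystic free energies follow by the M\"obius inversion in Remark \ref{rem:plog}.

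\appendix
\section{The perturbative factor}\label{s:app}
The topological string partition function of $X_{N,M}$ is the product of $Z_{N,M}$ and an explicit infinite product which does not depend on the $Q_i$, see \cite{HKLV,HI,HIR3}. Up to a summand with no pole at $\ep_2=0$, the plethystic logarithm of this factor has the form
$$\frac{N}{(1-q_1)(1-q_2)}\Big(Mf_0+f_1\sum_{b\in\ZZ/M}\ \sum_{l\ge1}e^{t_b+t_{b+1}+\dots+t_{b+l-1}}\Big)\,.$$
Here $f_0$ and $f_1$ are Laurent polynomials in $e^m$, $q_1$, $q_2$ which do not depend on $N$ or $M$. At the symmetric point the double sum equals $Me^\sigma/(1-e^\sigma)$. The whole expression is then $NM$ times its value for $N=M=1$. Thus the self-similarity in Theorem \ref{thm:main} also holds when this factor is included.

\end{document}
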